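\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\acts}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dad}{DAD}

\title{A short proof of the sharp bound for the\\ dynamic asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilgrim proved that the dynamic asymptotic dimension of a free isometric action on a compact doubling space is either infinite or equal to the asymptotic dimension of the group, with uniform control on the covers. We prove this from the definitions, using one greedy colouring and the standard union argument. Replacing the greedy colouring by a short quotient argument gives the same result for all free actions on finite-dimensional paracompact Hausdorff spaces.
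\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable group with a proper length function $|\cdot|$, and put $F_r=\{g:|g|\le r\}$. The main example is a finitely generated group with a word length. All actions are free actions by homeomorphisms on nonempty spaces.

Each orbit of $\Gamma\acts X$ carries the metric $\ell(x,gx)=|g|$. An \emph{$r$-chain} is a finite sequence whose consecutive terms are at $\ell$-distance at most $r$. Two points of $Y\subset X$ lie in the same \emph{$r$-component} of $Y$ if an $r$-chain in $Y$ joins them. The \emph{dynamic asymptotic dimension} $\dad(\Gamma\acts X)$, introduced by Guentner, Willett and Yu \cite{GWY}, is the least $d$ such that, for every $r\ge1$, the space $X$ has a cover by $d+1$ open sets whose $r$-components have uniformly bounded cardinality. It is $\infty$ if there is no such $d$. The same definition, applied to the left action of $\Gamma$ on itself, gives $\asdim\Gamma$.

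An $r$-component with at most $M$ points has $\ell$-diameter at most $r(M-1)$, and a set of $\ell$-diameter at most $\Delta$ has at most $\#F_\Delta$ points. So we may bound diameters instead of cardinalities.

In a metric space $(X,\rho)$, write $B(x,\eps)$ and $B(A,\eps)$ for open balls and neighbourhoods. The space is \emph{doubling} if, for some $L$, every ball is covered by $L$ balls of half the radius. We use the following consequence, which holds with $K=L^3$ for all $x$ and $\eps$:
\begin{equation}\label{pack}
\text{a subset of $B(x,2\eps)$ with pairwise distances $\ge\eps$ has at most $K$ points.}
\end{equation}

\begin{theorem}[Pilgrim]\label{A}
Let $\Gamma$ act freely and isometrically on a compact metric space $X$ satisfying \eqref{pack}. If $\dad(\Gamma\acts X)\le d<\infty$, then $\dad(\Gamma\acts X)=\asdim\Gamma$. More precisely, for every $r$ there is a cover of $X$ by $\asdim\Gamma+1$ open sets whose $r$-components have at most $D$ points, where $D$ depends only on $r$, $d$, $K$ and $(\Gamma,|\cdot|)$.
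\end{theorem}

This is the main theorem of \cite{P1} (Theorem 6.2 and Corollary 6.3), without its assumptions that $\Gamma$ is finitely generated and that $X$ has no isolated points.\footnote{The constant used in \cite{P1} is a number $K'$ such that, for each $\eps$, the space is covered by $K'+1$ families of sets of diameter $<\eps$, the members of each family being more than $15\eps$ apart. A ball of radius $2\eps$ meets at most one member of each family, so \eqref{pack} holds with $K=K'+1$. Thus $D$ has the dependence asserted there.}

\paragraph{Previous proofs.}
For zero-dimensional spaces, the dichotomy $\dad\in\{\asdim\Gamma,\infty\}$ is due to Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}, and to B\"onicke \cite{B} for groupoids. Delabie and Tointon \cite{DT} had proved its analogue for box spaces. The proof of Theorem~\ref{A} in \cite{P1} shows that $\Gamma$ is amenable, invokes residual finiteness of isometric actions of amenable groups, and models the action by sequences of finite partial dynamical systems.

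The simplest earlier proof that we know is in Pilgrim's later paper \cite[Theorem 3.3, Corollary 3.4]{P2}, which is the reference used in recent work such as \cite{AB}. It gives the dichotomy for all free actions on finite-dimensional compact metric spaces. It covers most of the space by separated towers and treats the remainder by induction on the inductive dimension of closed, non-invariant subsets. This requires choosing sets with low-dimensional boundaries, following those boundaries through translations, intersections and differences, and thickening closed covers to open ones.

\paragraph{What is new.}
We cover all of $X$ at once by open sets that map locally equivariantly to $\Gamma$, which we call charts. Any number of charts will do, provided that it does not depend on the scale (Lemma~\ref{glue}). The new step is Lemma~\ref{net}, a greedy construction that yields $K(d+1)$ charts. Nothing is left over, so there are no boundaries to control and there is no induction on dimension. The whole proof of Theorem~\ref{A} is Section~\ref{main}. It uses no amenability, finite models or dimension theory, and it relies on no cited result.

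The brevity does not depend on the isometry assumption. In Section~\ref{general} we replace Lemma~\ref{net} by an equally short lemma, which uses classical facts about covering dimension, and obtain the following.

\begin{theorem}\label{Bthm}
Theorem~\ref{A} holds for every free action by homeomorphisms on a paracompact Hausdorff space $X$ of covering dimension at most $m<\infty$, with $m$ in place of $K$.
\end{theorem}

This extends \cite[Corollary 3.4]{P2} beyond compact metric spaces and includes the uniform bound. For noncompact $X$ we keep the definition above, with bounds uniform over $X$. An $L$-doubling space is separable and has Hausdorff dimension at most $\log_2L$, which also bounds its covering dimension \cite[Chapter VII]{HW}. So compactness, which \cite{P1} assumes implicitly, can be dropped from Theorem~\ref{A} as well. Section~\ref{apps} recovers the applications given in \cite{P1}.

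\section{Proof of Theorem \ref{A}}\label{main}

An \emph{$R$-chart} is a locally constant map $\phi\colon W\to\Gamma$ on an open set $W\subset X$ such that
\begin{equation}\label{chart}
\phi(sy)=s\phi(y)\qquad\text{whenever } y,\,sy\in W\text{ and }|s|\le R.
\end{equation}
Applying \eqref{chart} step by step gives $\phi(gy)=g\phi(y)$ whenever an $R$-chain in $W$ joins $y$ to $gy$. Hence \emph{$\phi$ preserves $\ell$-distances on each $R$-component of $W$}. We say that charts cover a set if their domains do. Empty domains are allowed.

The first lemma is the standard union argument of \cite{BDLM}, used as in \cite{DT,P1,P2}.

\begin{lemma}\label{glue}
Suppose $n=\asdim\Gamma<\infty$. For all $r,N\ge1$ there are $R$ and $\Delta$, depending only on $r$, $N$ and $(\Gamma,|\cdot|)$, with the following property. If $X$ is covered by $N$ $R$-charts, then it is covered by $n+1$ open sets whose $r$-components have $\ell$-diameter at most $\Delta$.
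\end{lemma}

\begin{proof}
Put $\Delta_0=0$. For $k=1,\dots,N$ in turn, put $r_k=\Delta_{k-1}+2r$, choose a cover $E_{k,0},\dots,E_{k,n}$ of $\Gamma$ whose $r_k$-components have diameter at most some $b_k$, and put $\Delta_k=b_k+2r_k$. Both $r_k$ and $\Delta_k$ increase with $k$. Let $R=r_N$ and $\Delta=\Delta_N$.

Given $R$-charts $\phi_1,\dots,\phi_N$ covering $X$, the open sets
\[
V_a=\bigcup_{k=1}^N\phi_k^{-1}(E_{k,a}),\qquad a=0,\dots,n,
\]
cover $X$. Fix $a$ and write $Y_k=\phi_k^{-1}(E_{k,a})$. Since $\phi_k$ preserves distances along $R$-chains, every $r_k$-chain in $Y_k$ has diameter at most $b_k$.

We show by induction that every $r$-chain in $Y_1\cup\dots\cup Y_k$ has diameter at most $\Delta_k$. The case $k=0$ is vacuous. For $k\ge1$, each stretch of the chain that avoids $Y_k$ has diameter at most $\Delta_{k-1}$, so we may assume that the chain visits $Y_k$. Successive visits are at most $\Delta_{k-1}+2r=r_k$ apart, so the set of visits has diameter at most $b_k$. Every point of the chain is within $r_k$ of a visit. Hence the chain has diameter at most $b_k+2r_k=\Delta_k$.
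\end{proof}

To build charts we choose a net made of whole components. We order them so that an earlier component that comes close to a later one anywhere also comes close to its base point. All conflicts can then be counted in a single ball.

\begin{lemma}\label{net}
Let $\Gamma$ act freely and isometrically on a compact metric space $X$ satisfying \eqref{pack}. Let $A\subset X$ and $\lambda>0$, and suppose that the $R$-components of $B(A,\lambda)$ have at most $M$ points. Then $A$ is covered by $K$ $R$-charts.
\end{lemma}

\begin{proof}
By freeness and compactness, choose $0<\eps<\lambda/(2M)$ such that
\begin{equation}\label{free}
\rho(gx,x)\ge2\eps\qquad\text{for all }x\in X\text{ and }0<|g|\le RM.
\end{equation}
Put $A_t=\{y:\rho(y,A)\le2t\eps\}$ for $t=0,\dots,M$. The $R$-components of a point $x\in A$ in $A_0,\dots,A_M$ are $M+1$ nested nonempty sets with at most $M$ points. So for some $t(x)<M$, the point $x$ has the same $R$-component $C(x)$ in $A_{t(x)}$ as in $A_{t(x)+1}$.

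\smallskip\noindent\emph{The net.}
Choose points $x_1,x_2,\dots$ successively, writing $C_j=C(x_j)$ and $t_j=t(x_j)$. Among the points of $A$ outside $\bigcup_{i<j}B(C_i,\eps)$, let $x_j$ be one with the largest value of $t$. The $x_j$ are at least $\eps$ apart, so the process stops. Then the sets $B(C_j,\eps)$ cover $A$, and $t_1\ge t_2\ge\cdots$.

Call distinct indices $i,j$ \emph{neighbours} if $\rho(sp,q)<2\eps$ for some $p\in C_i$, $q\in C_j$ and $s\in F_R$. This relation is symmetric because the action is isometric. We claim that, for any such $p,q,s$,
\begin{equation}\label{slide}
\text{if $i<j$, then $C_i$ contains a point $p'$ with $\rho(p',x_j)=\rho(sp,q)$.}
\end{equation}
Indeed, take an $R$-chain $q,\,g_1q,\dots,g_kq=x_j$ in $A_{t_j}\subset A_{t_i}$. Each term of the $R$-chain $sp,\,g_1sp,\dots,g_ksp$ is at distance $\rho(sp,q)<2\eps$ from the corresponding term of the first chain. So $p,\,sp,\,g_1sp,\dots,g_ksp$ is an $R$-chain in $A_{t_i+1}$. It stays in $C_i$, which is an $R$-component of $A_{t_i+1}$. Take $p'=g_ksp$.

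\smallskip\noindent\emph{The colouring.}
For $i<j$ we have $\rho(C_i,x_j)\ge\eps$, so \eqref{slide} with $s=e$ gives $\rho(C_i,C_j)\ge\eps$. Also by \eqref{slide}, the ball $B(x_j,2\eps)$ meets $C_i$ for every neighbour $i<j$ of $j$, and it meets $C_j$ too. By \eqref{pack}, $j$ has at most $K-1$ earlier neighbours. We can therefore colour the indices in order with $K$ colours so that neighbours receive different colours.

\smallskip\noindent\emph{The charts.}
Fix a colour. For each $j$ of that colour and each point $p=gx_j\in C_j$, put $\phi=g$ on $B(p,\eps)$. Suppose that $y\in B(p,\eps)$ and $sy\in B(q,\eps)$ for two such points $p,q$ and some $s\in F_R$. Then $\rho(sp,q)<2\eps$, so the colouring forces $p$ and $q$ to lie in the same $C_j$. Hence $\ell(sp,q)\le R+R(M-1)=RM$, and \eqref{free} gives $sp=q$. For $s=e$ this shows that the balls are disjoint, so $\phi$ is well defined and locally constant. For general $s$ it gives \eqref{chart}.
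\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Restricting covers to one orbit gives $\asdim\Gamma\le\dad(\Gamma\acts X)\le d$. Given $r$, take $R$ and $\Delta$ from Lemma~\ref{glue} with $N=K(d+1)$. Choose an open cover $U_0,\dots,U_d$ of $X$ whose $R$-components have uniformly bounded cardinality. By compactness there is $\lambda>0$ such that the $d+1$ sets $\{x:B(x,\lambda)\subset U_i\}$ cover $X$. Lemma~\ref{net} covers each of them by $K$ $R$-charts. Lemma~\ref{glue} now gives the required cover by $\asdim\Gamma+1$ open sets, with $D=\#F_\Delta$.
\end{proof}

\section{Proof of Theorem \ref{Bthm}}\label{general}

We use three classical facts about a paracompact Hausdorff space $Z$ and its covering dimension.
\begin{enumerate}
\item[(a)] The image of $Z$ under a closed continuous surjection is paracompact Hausdorff (Michael \cite{M}).
\item[(b)] Closed subsets of $Z$ have dimension at most $\dim Z$. If each point of $Z$ has a neighbourhood that is a finite union of closed sets of dimension at most $m$, then $\dim Z\le m$. (These are the subspace and sum theorems \cite[\S3.1]{E} and Dowker's theorem on local dimension \cite{D}.)
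\item[(c)] If $\dim Z\le m$, then every open cover of $Z$ is refined by an open cover consisting of $m+1$ families of pairwise disjoint sets (Ostrand; see \cite[\S3.2]{E}).
\end{enumerate}
The next lemma is close in spirit to Kerr's bound on tower dimension \cite[Theorem 5.14]{K}. Quotients of this kind also appear in \cite[\S8]{GWY}.

\begin{lemma}\label{quot}
Let $\Gamma$ act freely on a paracompact Hausdorff space $X$ with $\dim X\le m$. If $A\subset X$ is closed and its $R$-components have at most $M$ points, then the interior of $A$ is covered by $m+1$ $R$-charts.
\end{lemma}

\begin{proof}
Let $\pi\colon A\to Q$ be the quotient map that collapses each $R$-component to a point. The saturation of a closed set $Y\subset A$ is obtained by applying $Y\mapsto A\cap F_RY$ a total of $M$ times, so it is closed. Thus $\pi$ is a closed map, and $Q$ is paracompact Hausdorff by (a).

Let $x\in A$ have $R$-component $Sx$, where $S\subset\Gamma$ is finite. By freeness, $x$ has a closed neighbourhood $V$ in $X$ whose translates $gV$, $g\in F_RS$, are pairwise disjoint. Put $\phi_x=g$ on $gV$ for $g\in S$. This map is locally constant on $SV$ and satisfies \eqref{chart}. Since $\pi$ is closed and $SV$ is a neighbourhood of the fibre $Sx$, the point $\pi(x)$ has a closed neighbourhood $P_x$ with $\pi^{-1}(P_x)\subset SV$.

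By \eqref{chart}, $\phi_x$ is injective on each fibre over $P_x$. So $\pi$ is injective on each closed set $gV\cap\pi^{-1}(P_x)$, $g\in S$, and maps it homeomorphically onto a closed set. These finitely many images cover $P_x$. By (b), $\dim Q\le m$.

By (c), $Q$ is covered by $m+1$ families of disjoint open sets $O$, each contained in some $P_x$. Fix one family. For each member $O$, choose such an $x$ and use $\phi_x$ on the open set $\pi^{-1}(O)\cap\operatorname{int}A$. These maps combine into one $R$-chart, because $\pi(y)=\pi(sy)$ whenever $y,sy\in A$ and $|s|\le R$.
\end{proof}

To prove Theorem~\ref{Bthm}, repeat the proof of Theorem~\ref{A} with $N=(m+1)(d+1)$. By normality, the sets $U_i$ contain closed sets whose interiors cover $X$. Apply Lemma~\ref{quot} to these in place of Lemma~\ref{net}.\qed

\section{The applications}\label{apps}

For completeness we recover \cite[Theorems 7.1 and 7.2]{P1}. The finiteness they require comes from a volume count, as in \cite{DT,P1}.

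\begin{corollary}
If a finitely generated group $\Gamma$ of polynomial growth acts freely and isometrically on a compact doubling space $X$, then $\dad(\Gamma\acts X)=\asdim\Gamma$. In particular, such an action of $\mathbb Z^k$ has dimension $k$.
\end{corollary}

\begin{proof}
Polynomial growth gives an integer $c$ with $\#F_{6R}\le c\,\#F_R$ for arbitrarily large $R$. Fix such an $R$, and choose $\eps>0$ with $\rho(gx,x)\ge2\eps$ for all $x$ and $0<|g|\le5R$. Let $P\subset X$ be maximal subject to $\rho(gp,q)\ge\eps$ for all distinct $p,q\in P$ and all $g\in F_{2R}$. Then $P$ is finite, and the balls $B(gp,\eps)$ with $p\in P$ and $g\in F_{2R}$ cover $X$.

Call distinct $p,q\in P$ neighbours if $g_qq\in B(p,2\eps)$ for some $g_q\in F_{5R}$. Fix $p$. The sets $g_qF_R$, one for each neighbour $q$, lie in $F_{6R}$. If two of them meet, the corresponding points $g_qq$ are at least $\eps$ apart. By \eqref{pack}, each element of $F_{6R}$ lies in at most $K$ of these sets, so $p$ has at most $Kc$ neighbours.

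Colour $P$ with $Kc+1$ colours so that neighbours differ. For all $p$ of a given colour and $g\in F_{2R}$, put $\phi=g$ on $B(gp,\eps)$. As in Lemma~\ref{net}, this is an $R$-chart. Its values lie in $F_{2R}$, so the $R$-components of its domain have at most $\#F_{2R}$ points. Hence $\dad(\Gamma\acts X)\le Kc$, and Theorem~\ref{A} applies.
\end{proof}

The description of translation actions now follows as in \cite{P1}. Let $\Gamma$ be a finitely generated subgroup of a compact Lie group $G$. A faithful unitary representation gives $G$ an invariant doubling metric. If $\Gamma$ is amenable, it is virtually solvable by the Tits alternative. It is then virtually abelian, because the identity component of a compact solvable Lie group is a torus. So $\dad(\Gamma\acts G)=\asdim\Gamma$. If $\Gamma$ is not amenable, then $\dad(\Gamma\acts G)=\infty$. Indeed, a free action of finite dynamic asymptotic dimension is amenable \cite[\S8]{GWY}, and a group with an amenable action preserving a probability measure is amenable.

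\begin{thebibliography}{99}

\bibitem{AB} A. Austad and C. B\"onicke, \emph{Polynomial growth and dynamic asymptotic dimension}, arXiv:2611.21133.

\bibitem{B} C. B\"onicke, \emph{On the dynamic asymptotic dimension of \'etale groupoids}, arXiv:2307.07309.

\bibitem{BDLM} N. Brodskiy, J. Dydak, M. Levin and A. Mitra, \emph{A Hurewicz theorem for the Assouad--Nagata dimension}, J. London Math. Soc. (2) 77 (2008).

\bibitem{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023), 3175--3226.

\bibitem{DT} T. Delabie and M. Tointon, \emph{The asymptotic dimension of box spaces of virtually nilpotent groups}, Discrete Math. 341 (2018).

\bibitem{D} C. H. Dowker, \emph{Local dimension of normal spaces}, Quart. J. Math. Oxford (2) 6 (1955).

\bibitem{E} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

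\bibitem{GWY} E. Guentner, R. Willett and G. Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras}, Math. Ann. 367 (2017); arXiv:1510.07769.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{K} D. Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020); arXiv:1710.00393.

\bibitem{M} E. Michael, \emph{Another note on paracompact spaces}, Proc. Amer. Math. Soc. 8 (1957).

\bibitem{P1} S. Pilgrim, \emph{On sharp bounds for the dynamic asymptotic dimension}, arXiv:2301.12963.

\bibitem{P2} S. Pilgrim, \emph{Topological rigidity of the dynamic asymptotic dimension}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/855; arXiv:2309.08328.

\end{thebibliography}
\end{document}
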